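\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lv}{\mathfrak l}
\newcommand{\nn}{\mathfrak n}
\newcommand{\nb}{\bar{\mathfrak n}}
\newcommand{\T}{\Theta}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sect}[2]{\setcounter{section}{#1}\setcounter{subsection}{0}\section*{\S\,#1.\quad #2}}

\title{\sf On the determined homomorphisms between generalized Verma modules}
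\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We call a homomorphism between generalized Verma modules determined if it is injective and the two inducing representations have the same dimension. Such homomorphisms correspond to the non-degenerate square systems of equivariant differential operators on flag manifolds. For every reductive Lie algebra, we show that they are unique up to scalars at regular infinitesimal characters. For $\gl(N,\C)$, we classify them at regular infinitesimal characters, for all parabolic subalgebras and all inducing representations. The same classification holds at singular infinitesimal characters when the blocks of the weight are weakly separated. Unlike in the scalar case, these homomorphisms need not be compositions of elementary ones.
\end{abstract}

\sect{0}{Introduction}

This article concerns homomorphisms between generalized Verma modules whose inducing representations have arbitrary finite dimension. They are dual to the equivariant differential operators between irreducible homogeneous vector bundles on generalized flag manifolds.

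For Verma modules, the homomorphisms were found by Verma and by Bernstein, Gelfand and Gelfand \cite{BGG}. For scalar modules, that is, for line bundles, Lepowsky \cite{L1} showed that a nonzero homomorphism is injective and unique up to a scalar. Matumoto settled the scalar case for maximal parabolic subalgebras and built from it the elementary homomorphisms \cite{M1}. In \cite{M2} he conjectured that these generate all homomorphisms between scalar modules, and proved this for many parabolic subalgebras at regular infinitesimal characters. Later he proved the conjecture for $\gl(N,\C)$ \cite{M3}.

Much less is known for vector bundles. There is a criterion for the nonvanishing of standard homomorphisms \cite{L2,Bo}, and there are classifications for special parabolic subalgebras, such as those of Hermitian type \cite{BES}. In general, nonzero homomorphisms need not be injective, and they need not be unique up to scalars \cite{I}.

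We call a homomorphism $M_\T(\mu)\to M_\T(\lambda)$ {\it determined} if it is injective and the two inducing representations have the same dimension. In other words, the dual operator is a square system which is invertible over the skew field of fractions. Every nonzero operator between line bundles is determined, and so is the Dirac operator. Our first result holds for every reductive Lie algebra. We put $W(\T)=\{w\in W\mid w\T=\T\}$.

\medskip\noindent
{\bf Theorem A} (Theorem \ref{general})\quad{\it Let $\lambda$ be regular and integral, and suppose that there is a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$. Then $\mu\in W(\T)\lambda$ and $\dim\Hom_\g(M_\T(\mu),M_\T(\lambda))=1$.}
\medskip

Now let $\g=\gl(N,\C)$, with Levi subalgebra $\gl(n_1,\C)\oplus\cdots\oplus\gl(n_k,\C)$. An integral parameter is a sequence $\lambda=(I_1|\cdots|I_k)$ of subsets of $\Z$ with $|I_a|=n_a$, which we call its {\it blocks}. The module $M_\T(\lambda)$ is scalar exactly when all blocks are intervals.

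Following Leclerc and Zelevinsky \cite{LZ}, two finite sets are {\it weakly separated} if they can be named $I,J$ so that $|I|\leqslant|J|$ and no element of $I-J$ lies between two elements of $J-I$. We write $I\geqslant J$ if $|I|=|J|$ and, for each $p$, the $p$-th smallest element of $I$ is at least that of $J$. For $\lambda=(I_1|\cdots|I_k)$ and $\mu=(J_1|\cdots|J_k)$, we consider a separation condition and a matching condition.
\begin{itemize}
\item[(S)] There is $w\in\mathfrak S_k$ such that $J_{w(a)}=I_a$ for all $a$, and $I_a,I_b$ are weakly separated whenever $a<b$ and $w(a)>w(b)$.
\item[(M)] For each $j$, there is $\pi\in\mathfrak S_j$ such that $I_a\geqslant J_{\pi(a)}$ for all $a\leqslant j$.
\end{itemize}

The main result is the following.

\medskip\noindent
{\bf Theorem B} (Theorems \ref{exist} and \ref{regular})\quad{\it If {\rm(S)} and {\rm(M)} hold, there is a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$. If $\lambda$ is regular, the converse holds.}
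\medskip

The next result allows any integral infinitesimal character. Its hypothesis holds for all scalar modules, so it extends the classification of \cite{M3}.

\medskip\noindent
{\bf Theorem C} (Theorem \ref{separated})\quad{\it Suppose that the blocks of $\lambda$ are pairwise weakly separated, and let $\mu$ be arbitrary. Then $M_\T(\mu)\subseteq M_\T(\lambda)$ if and only if $\mu$ is a rearrangement of the blocks of $\lambda$ and {\rm(M)} holds. The embedding is unique up to a scalar.}
\medskip

An elementary homomorphism for $\gl(N,\C)$ exchanges two blocks. Thus the next theorem shows that the analogue of Matumoto's conjecture fails for vector bundles, even for determined operators. It cannot be repaired by allowing moves of a bounded number of blocks.

\medskip\noindent
{\bf Theorem D} (Theorem \ref{prime})\quad{\it For each $q\geqslant2$ there is a determined homomorphism for $\gl(q(q+1),\C)$, with infinitesimal character $\rho$, which moves $2q$ blocks and factors through no third module $M_\T(\kappa)$.}
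\medskip

We do not classify the determined homomorphisms outside type A. For singular $\lambda$ with blocks that are not weakly separated, we prove only that (S) and (M) are sufficient and that $\mu$ must be a rearrangement of $\lambda$.

There are six sections after this one. Notation and known results are collected in \S1, and Theorem A is proved in \S2. In \S3 we construct the homomorphisms. We write each as a product of operators with poles, in the manner of Malikov, Feigin and Fuchs \cite{MFF}, and remove the poles one divisor at a time by deforming along a matching. In \S4 we derive (S) from the Jantzen sum formula. In \S5 we derive (M) from inequalities between minors of totally positive matrices. In \S6 we assemble the results and give examples.

\sect{1}{Notations and Preliminaries}

\subsection{Generalized Verma modules}

We follow the notation of \cite{M2}. Thus $\g$ is a complex reductive Lie algebra with roots $\Delta\supseteq\Delta^+\supseteq\Pi$, Weyl group $W$, and half sum of positive roots $\rho$. A subset $\T\subsetneq\Pi$ defines a parabolic subalgebra $\mathfrak p=\lv+\nn$, the opposite nilradical $\nb$, and the Weyl group $W_\T$ of $\lv$. All weights are integral until the remark in 6.1.

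If $\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\T$, let $E(\lambda)$ be the irreducible $\lv$-module of highest weight $\lambda-\rho$, and put $M_\T(\lambda)=U(\g)\otimes_{U(\mathfrak p)}E(\lambda)$. We write $M(\lambda)$ for the Verma module and $\OO_\T$ for the parabolic category $\OO$. For standard facts on translation functors, see \cite{H}.

\subsection{Ranks}

Let $\mathbb D$ be the skew field of fractions of $U(\nb)$. For $M\in\OO_\T$, put $\rk M=\dim_{\mathbb D}\mathbb D\otimes_{U(\nb)}M$. The rank is additive, and $\rk M_\T(\lambda)=\dim E(\lambda)$. We call $M$ {\it small} if $\rk M=0$. Let $\bar\OO_\T$ be the quotient of $\OO_\T$ by the Serre subcategory of small modules.

A finite-dimensional $\g$-module $F$ has an $\nb$-stable filtration with trivial quotients, so $\rk(M\otimes F)=\rk M\cdot\dim F$. Hence translation functors preserve small modules and act on $\bar\OO_\T$.

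Since $M_\T(\lambda)$ is free over $U(\nb)$, it has no nonzero small submodule. So a nonzero homomorphism between generalized Verma modules remains nonzero in $\bar\OO_\T$, and it is determined exactly when it becomes an isomorphism there. We call $M_\T(\lambda)$ {\it critical} if it is simple in $\bar\OO_\T$. The following lemma is the usual argument for scalar modules (cf.\ \cite[1.4]{M2}).

\begin{lem}\label{crit}
Let $M'$ be a critical generalized Verma module, and let $X$ be a $\g$-module which is torsion free over $U(\nb)$.
\begin{itemize}
\item[(1)] Every nonzero homomorphism $M'\to X$ is injective.
\item[(2)] If $X$ contains a critical generalized Verma module $M$ such that $X/M$ is torsion, then $\dim\Hom_\g(M',X)\leqslant1$.
\end{itemize}
\end{lem}
\begin{proof}
The socle of $M'$ is simple, and the quotient by it is torsion. This gives (1). In (2), every nonzero submodule of $X$ meets $M$, so $X$ has a simple socle. By (1), a homomorphism is specified by its restriction to the socle of $M'$, and Schur's lemma applies.
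\end{proof}

\subsection{Blocks}

Except in \S2, we now take $\g=\gl(N,\C)$ and $\lv=\bigoplus_{a=1}^k\gl(n_a,\C)$. We replace $\rho$ by $(N,\dots,1)$. A parameter $\lambda\in\Z^N$ is strictly decreasing on each summand of $\lv$, and its blocks $I_a$ are the sets of these coordinates. It is regular if and only if its blocks are disjoint. For example, $M_\T(21|32)\subseteq M_\T(32|21)$ is the wave operator on the Grassmannian of planes in $\C^4$, and $M_\T(21|31)\subseteq M_\T(31|21)$ is the Dirac operator.

Let $\mu=(J_1|\cdots|J_k)$, where $J_{w(a)}=I_a$ for some $w\in\mathfrak S_k$. We index the blocks which leave and enter the first $j$ positions by
\[ \mathcal L_j=\{a\leqslant j\mid w(a)>j\},\qquad \mathcal E_j=\{b>j\mid w(b)\leqslant j\}. \]

\begin{lem}\label{hall}
For a fixed $j$, the following are equivalent.
\begin{itemize}
\item[(1)] Condition {\rm(M)} holds for this $j$.
\item[(2)] For every family $\mathcal U$ of finite sets which is closed upwards under $\geqslant$, we have $\#\{a\leqslant j\mid I_a\in\mathcal U\}\geqslant\#\{a\leqslant j\mid J_a\in\mathcal U\}$.
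\item[(3)] There is a bijection $a\mapsto a'$ from $\mathcal L_j$ to $\mathcal E_j$ with $I_a\geqslant I_{a'}$.
\end{itemize}
\end{lem}
\begin{proof}
Hall's marriage theorem shows that (1) and (2) are equivalent. After cancelling the common terms in (2), it shows that (2) and (3) are equivalent.
\end{proof}

\subsection{Flag minors}

Let $Y$ be a matrix of indeterminates with $N$ columns and with rows $y_i$ $(i\in\Z)$. The {\it flag minor} $\Delta_I$ is its minor on the rows $I$ and the first $|I|$ columns. We define a linear map $\Psi$ on the Grothendieck group by
\[ \Psi[M_\T(I_1|\cdots|I_k)]=\Delta_{I_1}\cdots\Delta_{I_k}. \]
The following facts are known.

\begin{prop}\label{psi}
\begin{itemize}
\item[(1)] A module $M$ is small if and only if $\Psi[M]=0$.
\item[(2)] The polynomials $\Psi[L]$, for $L$ simple and not small, are linearly independent.
\item[(3)] If the blocks of $\lambda$ are pairwise weakly separated, then $M_\T(\lambda)$ is critical.
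\end{itemize}
\end{prop}
\begin{proof}
Fix a finite interval $Z\subseteq\Z$ with $|Z|>N$ containing all relevant coordinates. The classes of the generalized Verma modules with coordinates in $Z$ form the monomial basis of $\bigotimes_a\bigwedge^{n_a}\C^Z$. The Chevalley generators of $\mathfrak{sl}(\C^Z)$ act by direct summands of the functors of tensoring with $\C^N$ and its dual. The map $\Psi$ is the equivariant projection onto the Cartan component.

By Weyl's formula, $\rk M$ is a fixed positive multiple of the value of $\Psi[M]$ at $Y_0=(i^{p-1})_{i,p}$. If $M$ is small, then $u\Psi[M]$ therefore vanishes at $Y_0$ for all $u\in U(\mathfrak{sl}(\C^Z))$. The orbit of $Y_0$ under $SL(\C^Z)$ is open, and (1) follows.

By the Kazhdan--Lusztig theorem, the simple modules give the dual canonical basis of the tensor product (see \cite[Chapter 4]{BK}). Those basis vectors which are not killed by $\Psi$ map bijectively onto the dual canonical basis of the Cartan component \cite{Br}. This gives (2). A product of pairwise weakly separated flag minors belongs to the dual canonical basis \cite[Theorems 1 and 2]{LNT}. This gives (3).
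\end{proof}

\begin{cor}\label{perm}
If there is a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$, then $\mu$ is a rearrangement of the blocks of $\lambda$.
\end{cor}
\begin{proof}
We have $\prod\Delta_{I_a}=\prod\Delta_{J_a}$, and distinct flag minors are non-proportional irreducible polynomials.
\end{proof}

\begin{cor}\label{two}
Let $I\geqslant J$ be weakly separated. Then $M_\T(J|I)$ is simple and embeds in $M_\T(I|J)$.
\end{cor}
\begin{proof}
We may assume $I\neq J$. The largest element of the symmetric difference lies in $I$, and the smallest lies in $J$. By weak separation, all of $I-J$ then lies above all of $J-I$. So exchanging $j\in J$ with a smaller $i\in I$ always produces an $\lv$-singular weight, and $M_\T(J|I)$ is simple by Jantzen's criterion \cite{J}. By Proposition \ref{psi}, the socle of $M_\T(I|J)$ is simple with image $\Delta_I\Delta_J$ under $\Psi$. Hence it is $M_\T(J|I)$.
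\end{proof}

\sect{2}{Regular infinitesimal characters}

In this section $\g$ is any reductive Lie algebra. We fix a dominant regular weight $\lambda_0$. The parameters in $W\lambda_0$ are the $x\lambda_0$ with $x$ of minimal length in $W_\T x$.

\subsection{Endomorphisms modulo small modules}

\begin{prop}\label{brick}
The endomorphism ring of $M_\T(x\lambda_0)$ in $\bar\OO_\T$ is $\C$.
\end{prop}
\begin{proof}
We use induction on $\ell(x)$. The module $M_\T(\lambda_0)$ is a translate of the rank one module $M_\T(\rho)$. So it is critical, and the claim holds for $x=e$.

Otherwise choose a simple reflection $s$ with $xs<x$. Put $A=M_\T(xs\lambda_0)$ and $B=M_\T(x\lambda_0)$. Let $T$ be the translation onto the $s$-wall, let $T'$ be its adjoint, and let $K$ be the kernel of the counit $T'T\to\mathrm{id}$. The counit gives the standard exact sequence
\[ 0\to A\to T'TB\to B\to0, \]
so $KB=A$. After applying $T$ the counit splits, whence $TT'T\cong TK\oplus T$. On the other hand, $TT'\cong\mathrm{id}\oplus\mathrm{id}$. The Krull--Schmidt property of projective functors \cite{BG} gives $TK\cong T$.

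All these functors and isomorphisms pass to $\bar\OO_\T$. Let $\varphi$ be an endomorphism of $B$ there with $K\varphi=0$. Then $T\varphi=0$, so $T'T\varphi=0$. Since $T'TB\to B$ is surjective, $\varphi=0$. Thus $K$ embeds the endomorphism ring of $B$ in that of $A$.
\end{proof}

\subsection{Uniqueness}

Part (1) of the next theorem extends \cite[Proposition 2.3.2]{M2}.

\begin{thm}\label{general}
Let $\lambda$ be regular, and let $\varphi:M_\T(\mu)\to M_\T(\lambda)$ be determined.
\begin{itemize}
\item[(1)] We have $\mu\in W(\T)\lambda$.
\item[(2)] We have $\Hom_\g(M_\T(\mu),M_\T(\lambda))=\C\varphi$.
\item[(3)] If $\varphi$ factors through some $M_\T(\kappa)$, then both factors are determined.
\end{itemize}
\end{thm}
\begin{proof}
Write $\lambda=x\lambda_0$ and $\mu=y\lambda_0$. Translating $\varphi$, we get $\dim E(x\nu)=\dim E(y\nu)$ for every dominant regular $\nu$. By Weyl's formula,
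\[ \prod_{\alpha\in\Delta^+(\lv)}x^{-1}\alpha=\prod_{\alpha\in\Delta^+(\lv)}y^{-1}\alpha \]
as polynomials. All the factors are positive roots, so $x^{-1}\Delta^+(\lv)=y^{-1}\Delta^+(\lv)$. Hence $yx^{-1}\in W(\T)$.

Since $\varphi$ is invertible in $\bar\OO_\T$, (2) follows from Proposition \ref{brick}. In (3), $M_\T(\mu)$ is a direct summand of $M_\T(\kappa)$ in $\bar\OO_\T$, and the latter is indecomposable by the same proposition.
\end{proof}

\sect{3}{Construction of homomorphisms}

In 3.1--3.3 we assume $n_1=\cdots=n_k=n$. Let $\mathfrak a_i\subseteq\nb$ be the $n\times n$ matrix block in position $(i+1,i)$. It is an abelian subalgebra, and we let $f_i\in U(\mathfrak a_i)$ be the determinant. Since $f_i$ is a polynomial in commuting ad-nilpotent elements, $\ad f_i$ is locally nilpotent on $U(\g)$. Hence the monoid $\Sigma$ generated by $f_1,\dots,f_{k-1}$ is an Ore set in $U(\g)$ and in $U(\nb)$. We obtain $\g$-modules
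\[ \Sigma^{-1}M_\T(\lambda)=\Sigma^{-1}U(\nb)\otimes E(\lambda). \]
A homomorphism into such a module from a generalized Verma module is given by a matrix over $\Sigma^{-1}U(\nb)$.

\subsection{Exchange of two blocks}

Let $k=2$ and $f=f_1$. For $u\in\Z$, we identify the spaces $E(I+u|J)$ and $E(I|J)$, and likewise $E(J|I+u)$ and $E(J|I)$. The proof of the next lemma uses twisted localization, as in \cite{Ma}.

\begin{lem}\label{Rmatrix}
For any $n$-element sets $I,J$, there is a square matrix $R(u)=R_{I,J}(u)$ over $U(\nb)[f^{-1}]$, polynomial in $u$, with the following properties.
\begin{itemize}
\item[(1)] For $u\in\Z$, the matrix $f^uR(u)$ defines a homomorphism
\[ M_\T(J|I+u)\to\Sigma^{-1}M_\T(I+u|J). \]
\item[(2)] The polynomial $\det R(u)$ is nonzero. If $I,J$ are weakly separated, then $\det R(0)\neq0$.
\item[(3)] If $I,J$ are weakly separated and $I\geqslant J$, then $R(0)$ has entries in $U(\nb)$.
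\end{itemize}
\end{lem}
\begin{proof}
Let $\pi_u(X)$ be the action of $f^{-u}Xf^u$ on $\Sigma^{-1}M_\T(I+u|J)$. These representations of $\g$ have a common underlying space $V$. They depend polynomially on $u$, since $\ad f$ is locally nilpotent. For $X=(X_1,X_2)\in\lv$, we have $\pi_u(X)=\pi_0(X)+u\tr X_2$. The action on $E(J|I+u)$ is twisted by the same character. So the space $H$ of $\lv$-homomorphisms $E(J|I+u)\to(V,\pi_u)$ does not depend on $u$. It is finite-dimensional, since $U(\nb)[f^{-1}]\cong\C[GL_n]$ is multiplicity free.

For $R\in H$, the matrix $f^uR$ defines a $\g$-homomorphism exactly when $\pi_u(\nn)R=0$. This is a finite system of linear equations over $\C[u]$. By Corollary \ref{two}, it has a nonzero solution for every large integer $u$. Hence it has a polynomial solution $R(u)$, which we may choose with $R(0)\neq0$.

If $I+u$ and $J$ are weakly separated and $R(u)\neq0$, the homomorphism is injective by Proposition \ref{psi}(3) and Lemma \ref{crit}(1). This proves (2). In (3), the image is simple by Corollary \ref{two}. It meets $M_\T(I|J)$, so it is contained in it.
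\end{proof}

\subsection{Symbols}

Let $k$ be arbitrary again. We identify $U(\nb)$ with $\Sym(\nb)$ by symmetrization. The product of $U(\nb)$ becomes
\[ a*b=ab+\sum_{p\geqslant1}C_p(a,b), \]
where $C_p$ is a bidifferential operator with polynomial coefficients which lowers the degree by $p$ \cite{G}.

Put $\mathcal A=\Sym(\nb)[f_1^{-1},\dots,f_{k-1}^{-1}]$. Let $\mathcal A_j\subseteq\mathcal A$ be the subring in which $f_j$ is not inverted. The $f_j$ are distinct primes, so $\bigcap_j\mathcal A_j=\Sym(\nb)$. Let $\hat{\mathcal A}$ be the space of formal sums $\sum_{d\leqslant d_0}a_d$ with $a_d\in\mathcal A$ homogeneous of degree $d$, and define $\hat{\mathcal A}_j$ in the same way.

The formula above defines a product on $\hat{\mathcal A}$. It is associative, since associativity is an identity between polydifferential operators. Each $\hat{\mathcal A}_j$ is a subring. The operators $C_p$ vanish on pairs from $\Sym(\mathfrak a_i)$, hence also on pairs from $\Sym(\mathfrak a_i)[f_i^{-1}]$. So we obtain an embedding of rings
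\[ \Sigma^{-1}U(\nb)\hookrightarrow(\hat{\mathcal A},*), \]
which is the identity on each $U(\mathfrak a_i)[f_i^{-1}]$.

Fix $\lambda$, $\mu$ and $w$ with $J_{w(a)}=I_a$. For $\nu\in\Z^k$, let $\lambda_\nu$ and $\mu_\nu$ be obtained by replacing each $I_a$ by $I_a+\nu_a$, in position $a$ and $w(a)$ respectively. A {\it path} is a sequence of exchanges of adjacent blocks which carries each $I_a$ from position $a$ to position $w(a)$. It need not be reduced.

Consider a step which exchanges $I_a$, in position $i$, with $I_b$, in position $i+1$. By Lemma \ref{Rmatrix} and induction in stages, the matrix
\[ f_i^{\,\nu_a-\nu_b}R_{I_a,I_b}(\nu_a-\nu_b), \]
with entries in $U(\mathfrak a_i)[f_i^{-1}]$, defines a homomorphism from the localized module after the step to the one before it. Composing along the path, we obtain
\[ A(\nu):M_\T(\mu_\nu)\to\Sigma^{-1}M_\T(\lambda_\nu). \]

The total exponent of $f_i$ in these factors is
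\[ m_i(\nu)=\sum_{a\in\mathcal L_i}\nu_a-\sum_{b\in\mathcal E_i}\nu_b, \]
which is independent of the path. A derivative of $\prod f_i^{m_i}$ is $\prod f_i^{m_i}$ times an element of $\mathcal A$ which is polynomial in the exponents. Therefore
\begin{equation}\label{expansion}
A(\nu)=\Bigl(\prod_if_i^{m_i(\nu)}\Bigr)\sum_{d\leqslant d_0}a_d(\nu).
\end{equation}
Here the product is the commutative one, and $a_d$ is a polynomial map from $\C^k$ to the matrices over $\mathcal A$ which are homogeneous of degree $d$.

\subsection{Removal of poles}

\begin{prop}\label{equal}
If all blocks have the same size and {\rm(S)} and {\rm(M)} hold, then $M_\T(\mu)\subseteq M_\T(\lambda)$.
\end{prop}
\begin{proof}
Take $w$ as in (S), and let $A(\nu)$ come from a reduced path. This path exchanges only weakly separated blocks, so $A(0)$ is injective by Lemma \ref{Rmatrix}(2). We show that each $a_d(0)$ has entries in each $\mathcal A_j$. Then $a_d(0)$ is polynomial, and vanishes for $d<0$. So $A(0)$ has entries in $U(\nb)$, and it is the required embedding.

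Fix $j$, and choose a matching $a\mapsto a'$ as in Lemma \ref{hall}(3). By (S), the blocks $I_a$ and $I_{a'}$ are weakly separated. Put
\[ F=\{\nu\in\C^k\mid \nu_a=\nu_{a'}\text{ for all }a\in\mathcal L_j\}. \]
Then $m_j=0$ on $F$.

We choose a second path as follows. For each $a\in\mathcal L_j$ in turn, bring $I_a$ to position $j$ and $I_{a'}$ to position $j+1$, without crossing the cut between these positions, and then exchange them. Finally reorder the blocks on each side of the cut. Let $B(\nu)$ be the resulting homomorphism, with coefficients $b_d(\nu)$ as in \eqref{expansion}.

For $\nu\in F\cap\Z^k$, the factors of $B(\nu)$ which cross the cut are the matrices $R_{I_a,I_{a'}}(0)$. They have no poles, by Lemma \ref{Rmatrix}(3). The other factors invert only $f_i$ with $i\neq j$. Hence each $b_d(\nu)$ has entries in $\mathcal A_j$. By Zariski density, this holds for all $\nu\in F$.

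A difference $\nu_a-\nu_b$ vanishes identically on $F$ only for a matched pair. So, by Lemma \ref{Rmatrix}(2), all factors of $B(\nu)$ are injective for general $\nu\in F\cap\Z^k$. Hence some $b_e$ is not identically zero on $F$.

We now compare the two paths. The $\nu\in\Z^k$ for which the sets $I_a+\nu_a$ lie in disjoint intervals are Zariski dense in $\C^k$. For these $\nu$, both $M_\T(\lambda_\nu)$ and $M_\T(\mu_\nu)$ are critical. By Lemma \ref{crit}(2), $A(\nu)$ and $B(\nu)$ are linearly dependent. We conclude that
\[ a_d(\nu)\otimes_\C b_e(\nu)=b_d(\nu)\otimes_\C a_e(\nu)\qquad\text{for all }\nu\in\C^k. \]
It follows that $a_d(\nu)$ is a scalar multiple of $b_d(\nu)$ on a dense open subset of $F$. So it has entries in $\mathcal A_j$ on all of $F$, and in particular at $\nu=0$.
\end{proof}

\subsection{Blocks of different sizes}

\begin{lem}\label{delete}
Let $t$ be the largest coordinate of $\lambda$ and $\mu$. Suppose that, for each $a$, we have $t\in I_a$ if and only if $t\in J_a$. If $M_\T(\mu)\subseteq M_\T(\lambda)$, then the same holds for the smaller general linear algebra after deleting $t$ from all blocks.
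\end{lem}
\begin{proof}
We use the truncation of tensor product categorifications. The part of $\OO_\T$ with coordinates in an interval $[s,t]$ is a tensor product categorification of $\bigotimes_a\bigwedge^{n_a}\C^{[s,t]}$. The parameters containing $t$ in the same blocks as $\lambda$ label a highest weight subquotient, and this subquotient is a tensor product categorification for $[s,t-1]$ \cite[\S\S2--3]{BLW}. (In the notation there, take $c_a=1$ exactly when $t\in I_a$.) By the uniqueness theorem of \cite{LW}, it is equivalent to the corresponding part of the smaller parabolic category $\OO$, with matching labels of standard objects. Passing to a Serre quotient is exact, so it preserves injectivity.
\end{proof}

\begin{thm}\label{exist}
For arbitrary $n_1,\dots,n_k$, conditions {\rm(S)} and {\rm(M)} imply that there is a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$.
\end{thm}
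\begin{proof}
Let $n=\max n_a$, and let $t$ be at least as large as every coordinate. To each block $I$ of $\lambda$ and $\mu$, add the elements $t+1,\dots,t+n-|I|$. This preserves the relation $\geqslant$. If $|I|\leqslant|J|$, it leaves $J-I$ unchanged and adds only elements greater than $t$ to $I-J$. So it preserves weak separation.

Proposition \ref{equal} applies to the enlarged parameters. We then delete the new elements, largest first, by Lemma \ref{delete}. The resulting embedding is determined, since $\dim E(\mu)=\dim E(\lambda)$.
\end{proof}

\sect{4}{The separation condition}

\subsection{A test for weak separation}

For disjoint sets $I,J$, put
\[ \tau(I,J)=\sum_{i\in I,\ j\in J}\sgn(i-j)\,\frac{(i\,j)(\Delta_I\Delta_J)}{\Delta_I\Delta_J}, \]
where $(i\,j)$ interchanges the rows $y_i$ and $y_j$. This is a function of $y_I=(y_i)_{i\in I}$ and $y_J=(y_j)_{j\in J}$.

\begin{lem}\label{tau}
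If $\tau(I,J)$ is the sum of a function of $y_I$ and a function of $y_J$, then $I$ and $J$ are weakly separated.
\end{lem}
\begin{proof}
We may assume $m=|I|\leqslant n=|J|$, and we regard the rows as vectors in $\C^n$. Let $V\subseteq\C^n$ be the subspace on which the first $m$ coordinates vanish. Let $(\xi_i)$ be the linear forms vanishing on $V$ which are dual to $y_I$, and let $(\eta_j)$ be the basis dual to $y_J$. By Cramer's rule,
\[ \tau=\sum_{i\in I}\xi_i(D_iy_i),\qquad D_i=\sum_{j\in J}\sgn(i-j)\,y_j\otimes\eta_j. \]

The stabilizer $H\subseteq GL_n$ of $V$ acts transitively on the tuples $y_I$ with $\Delta_I\neq0$. Its simultaneous action on $y_I$ and $y_J$ preserves $\tau$. By the hypothesis,
\[ c(h)=\tau(hy_I,y_J)-\tau(y_I,y_J)=\tau(y_I,h^{-1}y_J)-\tau(y_I,y_J) \]
depends on neither $y_J$ nor $y_I$. So $c$ is an algebraic homomorphism from the parabolic group $H$ to the additive group, and $c=0$. Thus $\tau$ does not depend on $y_I$.

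Suppose $m<n$. Adding $v\in V$ to $y_i$ gives $\xi_i(D_iv)=0$. As $y_I$ varies, this shows $D_iV\subseteq V$, for every basis $y_J$. So $D_i$ is a scalar, and $i$ does not lie between two elements of $J$.

Suppose $m=n$. Adding $y_{i'}$ to $y_i$, where $i\neq i'$ are in $I$, gives $\xi_i((D_i-D_{i'})y_{i'})=0$ for every basis $y_I$. So $D_i-D_{i'}$ is a scalar. This means that either all or none of $J$ lies between $i$ and $i'$. If some element of $I$ lies between two elements of $J$, it follows that no element of $J$ lies between two elements of $I$.
\end{proof}

\subsection{Comparison of Jantzen sums}

\begin{prop}\label{necS}
If $\lambda$ is regular and there is a determined homomorphism $\varphi:M_\T(\mu)\to M_\T(\lambda)$, then {\rm(S)} holds.
\end{prop}
\begin{proof}
We use the Koszul grading \cite{BGS}, with the top of each generalized Verma module in degree zero. Write $[M]_v=\sum_L m_L(v)[L]$ for the graded multiplicities, and $[M]'$ for the derivative at $v=1$. These multiplicities are parabolic Kazhdan--Lusztig polynomials. The alternating sum formula for the latter \cite[Proposition 3.4]{S2} reads
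\[ [M_\T(\lambda)]_v=\sum_{z\in W_\T}(-v)^{\ell(z)}[M(z\lambda)]_v. \]
By the Jantzen conjecture \cite{BB} and the sum formula, $[M(\kappa)]'$ is the sum of $[M(s_\beta\kappa)]$ over the positive roots $\beta$ with $\langle\kappa,\beta^\vee\rangle>0$.

We differentiate the displayed identity. The roots of $\lv$ contribute $-(-1)^{\ell(z)}\ell(z)[M(z\lambda)]$ for each $z$, which cancels the derivative of $(-v)^{\ell(z)}$. What remains is
\[ [M_\T(\lambda)]'=\sum_{\beta\in\Delta(\nn),\ \langle\lambda,\beta^\vee\rangle>0}\ \sum_{z\in W_\T}(-1)^{\ell(z)}[M(zs_\beta\lambda)]. \]
Consequently
\[ \Psi[M_\T(\lambda)]'=\sum_{a<b}\ \sum_{i\in I_a,\ j\in I_b,\ i>j}(i\,j)\prod_c\Delta_{I_c}. \]

By Theorem \ref{general}(2), $\varphi$ is homogeneous, say of degree $d$. Its cokernel is small, so $\Psi[M_\T(\lambda)]_v=v^d\,\Psi[M_\T(\mu)]_v$. Let $w$ be the permutation given by Corollary \ref{perm}. Differentiating and dividing by $\prod_c\Delta_{I_c}$, we obtain
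\[ \sum_{a<b,\ w(a)>w(b)}\tau(I_a,I_b)=d. \]
The blocks are disjoint. Choose an inversion $(a,b)$, and give general values to all rows outside $I_a\cup I_b$. Then $\tau(I_a,I_b)$ satisfies the hypothesis of Lemma \ref{tau}.
\end{proof}

\sect{5}{The matching condition}

In this section $\mu$ is a rearrangement of the blocks of $\lambda$. After a shift, we assume that all blocks lie in $[\ell]=\{1,\dots,\ell\}$, where $\ell\geqslant N+2$.

\subsection{Inequalities between minors}

Divide $[N]$ into consecutive intervals $C_k,\dots,C_1$, in this order, with $|C_a|=n_a$. Consider the following condition.
\begin{itemize}
\item[(P)] For every totally nonnegative $\ell\times N$ matrix $X$,
\[ \prod_a\det X_{I_a,C_a}\ \geqslant\ \prod_a\det X_{J_a,C_a}. \]
\end{itemize}

\begin{lem}\label{P}
If $M_\T(\mu)\subseteq M_\T(\lambda)$, then {\rm(P)} holds.
\end{lem}
\begin{proof}
The linear map $[M(\kappa)]\mapsto\prod_cX_{\kappa_c,N+1-c}$ sends $[M_\T(\lambda)]$ and $[M_\T(\mu)]$ to the two sides of (P). By the Kazhdan--Lusztig formula and translation onto walls, it sends a simple module to a Kazhdan--Lusztig immanant of a matrix formed from rows of $X$, in order and possibly repeated. That matrix is totally nonnegative. By a theorem of Rhoades and Skandera \cite{RS}, its Kazhdan--Lusztig immanants are nonnegative.
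\end{proof}

Fix a block size $m$. For a matrix $Y$ with $\ell$ rows and at least $m+1$ columns, and for $|I|=m$, put
\[ r_Y(I)=\det Y_{I,[m-1]\cup\{m+1\}}\big/\Delta_I(Y). \]
We write $Pa$ for $P\cup\{a\}$. For $|P|=m-1$ and $a<b$ outside $P$, the Desnanot--Jacobi identity gives
\begin{equation}\label{DJ}
r_Y(Pb)-r_Y(Pa)=\frac{\Delta_P\,\Delta_{Pab}}{\Delta_{Pa}\,\Delta_{Pb}}.
\end{equation}
We call the sets $Pa$ and $Pb$ {\it adjacent}. A real matrix $Y$ is {\it admissible} if its flag minors of order $m$ are nonzero and all the differences \eqref{DJ} are positive. Totally positive matrices are admissible.

\begin{lem}\label{signs}
If $Y$ is admissible, then $r_Y=\alpha r_{Y'}+\beta$ for some totally positive $\ell\times N$ matrix $Y'$ and some $\alpha>0$, $\beta\in\R$.
\end{lem}
\begin{proof}
Let $\eps(I)$ be the sign of $\Delta_I(Y)$. By \eqref{DJ},
\[ \eps(Pa)\eps(Pb)=\eps(P)\eps(Pab). \]
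Multiplying three such equations gives $\eps(P)=\eps(Pab)\eps(Pac)\eps(Pbc)$. Hence, for $|Q|=m-2$,
\[ \eps(Qac)\eps(Qad)=\eps(Qa)\eps(Qacd)=\eps(Qabc)\eps(Qabd). \]
The right side is symmetric in $a$ and $b$. It follows that $\eps_{cd}=\eps(Pc)\eps(Pd)$ does not depend on $P$, and that $\eps_{cd}\eps_{de}=\eps_{ce}$.

So we can change the signs of rows, which does not affect $r_Y$, to give all flag minors of order $m$ the same sign. Then $\eps(P)=\eps(Pab)$ always. Thus the sign is also constant in each of the orders $m-1$ and $m+1$.

Bloch and Karp \cite{BlK} proved that a partial flag with consecutive dimensions and positive Pl\"ucker coordinates is spanned by initial columns of a totally positive square matrix. We apply this to the spans of the first $m-1$, $m$ and $m+1$ columns of $Y$, and obtain $Y'$. Then $r_Y=\alpha r_{Y'}+\beta$, and $\alpha>0$ because both matrices are admissible.
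\end{proof}

\begin{lem}\label{linear}
If {\rm(P)} holds, then for every $j$ and every admissible $Y$,
\[ \sum_{a\leqslant j,\ n_a=m}r_Y(I_a)\ \geqslant\sum_{a\leqslant j,\ n_a=m}r_Y(J_a). \]
\end{lem}
\begin{proof}
By Lemma \ref{signs}, we may take $Y$ totally positive of size $\ell\times N$. We apply (P) to
\[ X=Y\cdot\mathrm{diag}(d_1,\dots,d_N)\cdot(z_c^{\,p-1})_{p,c}, \]
where $d_p>0$ and $0<z_1<\cdots<z_N$. Expand each minor of order $n_a$ by the Cauchy--Binet formula, and divide it by the term indexed by $[n_a]$. Both sides of (P) are thereby divided by the same positive number.

Put $d_{m+1}/d_m=\delta$, and let $d_{p+1}/d_p\to0$ for $p\neq m$. Besides $[n_a]$, only the index set $[m-1]\cup\{m+1\}$ survives. With $\zeta_a=\sum_{c\in C_a}z_c$, we get
\[ \prod_{n_a=m}\bigl(1+\delta\zeta_ar_Y(I_a)\bigr)\geqslant\prod_{n_a=m}\bigl(1+\delta\zeta_ar_Y(J_a)\bigr). \]
Compare the terms of first order in $\delta$. Then let $z_c\to1$ for $c\in C_1\cup\dots\cup C_j$, and $z_c\to0$ for all other $c$.
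\end{proof}

To deduce (M), we need admissible matrices for which $r_Y$ is close to a prescribed function with values $0$ and $1$.

\subsection{Disjoint blocks}

\begin{prop}\label{necMreg}
If $\lambda$ is regular, then {\rm(S)} and {\rm(P)} imply {\rm(M)}.
\end{prop}
\begin{proof}
Fix $j$ and $m$. Let $\mathcal L$ and $\mathcal E$ be the families of blocks of size $m$ indexed by $\mathcal L_j$ and $\mathcal E_j$. They have the same cardinality. By (S), each member of $\mathcal L$ is weakly separated from each member of $\mathcal E$. Let $\mathcal E'\subseteq\mathcal E$ be nonempty, and let $\mathcal L'$ consist of the $I\in\mathcal L$ for which there is no $J\in\mathcal E'$ with $I\geqslant J$. By Hall's theorem, it suffices to prove $|\mathcal L-\mathcal L'|\geqslant|\mathcal E'|$.

Put $t=\min_{J\in\mathcal E'}\max J-\frac12$. For $i<t$, put
\[ h(i)=\min\bigl(\{\ell+1\}\cup\{\max J\mid J\in\mathcal E',\ \min J\leqslant i\}\bigr). \]
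This is non-increasing in $i$ and at least $t+\frac12$. For $T>1$, define $x_1<\cdots<x_\ell$ by
\[ x_i=-T^{\,h(i)-t-i/(4\ell)}\quad(i<t),\qquad x_i=T^{\,i-t}\quad(i>t). \]

Let $J\in\mathcal E'$. Then $\max J>t$, and $h(\min J)\leqslant\max J$ if $\min J<t$. So the positive number $x_{\max J}$ dominates the other $x_i$ $(i\in J)$ as $T\to\infty$.

Let $I\in\mathcal L'$. Then $\min I<t$, since otherwise $I$ would lie entirely above a member of $\mathcal E'$. If $\max I>t$, then $h(\min I)>\max I$. Indeed, otherwise some $J\in\mathcal E'$ would satisfy $\min J<\min I<\max J<\max I$, contrary to weak separation. So the negative number $x_{\min I}$ dominates the other $x_i$ $(i\in I)$.

Choose a smooth increasing bijection $g:\R\to(0,1)$ and a function $G$ with $G^{(m-1)}=(m-1)!\,g$. Let $Y$ have rows $(1,x_i,\dots,x_i^{m-1},G(x_i))$. Then $r_Y(I)$ is a divided difference of $G$. By the Hermite--Genocchi formula, it is the mean of $g(\sum_{i\in I}s_ix_i)$ over the simplex $s_i\geqslant0$, $\sum s_i=1$. So $Y$ is admissible and $0<r_Y<1$. As $T\to\infty$, the function $r_Y$ tends to $1$ on $\mathcal E'$ and to $0$ on $\mathcal L'$. Lemma \ref{linear} gives $\sum_{\mathcal L}r_Y\geqslant\sum_{\mathcal E}r_Y$, and the required inequality follows in the limit.
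\end{proof}

\subsection{Weakly separated blocks}

We use two results of Oh, Postnikov and Speyer \cite{OPS} on the maximal families of pairwise weakly separated $m$-subsets of $[\ell]$. First, each has $m(\ell-m)+1$ members. Second, any two are connected by mutations. A mutation replaces $Qac$ by $Qbd$, or conversely, in a family containing $Qab$, $Qbc$, $Qcd$ and $Qad$, where $a<b<c<d$.

\begin{lem}\label{realize}
Let $\mathcal C$ be such a maximal family. Every order-preserving function $\mathcal C\to\R$ is a limit of functions $r_Y|_{\mathcal C}$ with $Y$ admissible.
\end{lem}
\begin{proof}
Write $r_{ab}=r_Y(Qab)$, and so on. From \eqref{DJ} we get
\begin{equation}\label{skp}
\begin{split}
(r_{ac}-r_{ab})(r_{bd}-r_{bc})(r_{cd}-r_{ad})&=(r_{ad}-r_{ac})(r_{bc}-r_{ab})(r_{cd}-r_{bd}),\\
(r_{ac}-r_{ab})(r_{bd}-r_{ad})(r_{cd}-r_{bc})&=(r_{bc}-r_{ac})(r_{ad}-r_{ab})(r_{cd}-r_{bd}).
\end{split}
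\end{equation}
These are forms of the discrete Schwarzian KP equation, whose connection with such mutations is known (cf.\ \cite{AGGR}). They show that every $r_Y(I)$ is a rational function of the values $r_Y|_{\mathcal C}$.

{\it Step 1: a general function on $\mathcal C$ comes from a real matrix.} The function $r_Y$ is unchanged if we scale rows, apply $GL_{m-1}$ to the first $m-1$ columns, or add these columns to the later ones. So a general $\ell\times(m+1)$ matrix can be brought to the form
\[ y_i=e_i\ \ (i<m),\qquad y_m=(1,\dots,1,t_m),\qquad y_i=(u_{i1},\dots,u_{i,m-1},1,t_i)\ \ (i>m), \]
where $e_i$ is the $i$-th unit vector. This form has $m(\ell-m)+1$ parameters. For it,
\[ r_Y([m-1]\cup\{i\})=t_i,\qquad r_Y(([m]-\{p\})\cup\{i\})=\frac{t_i-t_mu_{ip}}{1-u_{ip}}\quad(p<m<i). \]
Hence the $m(\ell-m)+1$ functions $r_Y(I)$, $I\in\mathcal C$, generate the field of real rational functions of the parameters. So $Y\mapsto r_Y|_{\mathcal C}$ is birational over $\R$.

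It follows that a dense set of strictly order-preserving functions on $\mathcal C$ have the form $r_Y|_{\mathcal C}$, with $Y$ real and all relevant minors nonzero. It remains to see that these $Y$ are admissible.

{\it Step 2: mutations preserve monotonicity.} Every adjacent pair lies in some maximal family. So it suffices to prove that, if $r_Y$ is strictly increasing on the adjacent pairs of a maximal family, the same holds after a mutation. Reversing the order on $[\ell]$ and the sign of $r_Y$ interchanges the two directions of a mutation and the two equations \eqref{skp}. We may therefore assume that $Qbd$ is replaced by $Qac$.

We know that $r_{bc}$ and $r_{ad}$ lie between $r_{ab}$ and $r_{bd}$, and that $r_{ab}<r_{bd}<r_{cd}$. So \eqref{skp} gives
\[ r_{ab}<r_{ac}<\min(r_{bc},r_{ad}). \]
Let $K$ be a member of the new family which is adjacent to $Qac$, obtained by replacing $p$ by $q$. It is weakly separated from $Qbd$, which leaves the following cases.
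\begin{itemize}
\item If $p=a$, then $b\leqslant q\leqslant d$, and $K\geqslant Qbc$.
\item If $p=c$, then either $q\leqslant b$ and $K\leqslant Qab$, or $q\geqslant d$ and $K\geqslant Qad$.
\item If $p\in Q$, then $q\in\{b,d\}$. For $q=b$, either $p<a$ and $K\geqslant Qbc$, or $p>c$ and $K\leqslant Qab$. For $q=d$, we have $a<p<c$ and $K\geqslant Qad$.
\end{itemize}
In each case $K$ is equal or adjacent to the set it is compared with, and both belong to the old family. Hence $r_Y(K)-r_{ac}$ has the required sign.
\end{proof}

\begin{prop}\label{necMsep}
If the blocks of $\lambda$ are pairwise weakly separated, then {\rm(P)} implies {\rm(M)}.
\end{prop}
\begin{proof}
For each $m$, extend the set of blocks of size $m$ to a maximal family $\mathcal C$. The indicator function of an upward closed family $\mathcal U$ is order-preserving on $\mathcal C$. Lemmas \ref{linear} and \ref{realize}, summed over $m$, give the inequality in Lemma \ref{hall}(2).
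\end{proof}

\sect{6}{Classification and examples}

\subsection{The main results}

\begin{thm}\label{regular}
Let $\g=\gl(N,\C)$, let $\T$ be arbitrary, and let $\lambda$ be regular. There is a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$ if and only if {\rm(S)} and {\rm(M)} hold. In that case it spans $\Hom_\g(M_\T(\mu),M_\T(\lambda))$.
\end{thm}
\begin{proof}
Sufficiency is Theorem \ref{exist}. Necessity follows from Proposition \ref{necS}, Lemma \ref{P} and Proposition \ref{necMreg}. The last statement is Theorem \ref{general}(2).
\end{proof}

\begin{thm}\label{separated}
Suppose that the blocks of $\lambda$ are pairwise weakly separated. For any $\mu$, the following are equivalent.
\begin{itemize}
\item[(1)] $M_\T(\mu)\subseteq M_\T(\lambda)$.
\item[(2)] $\mu$ is a rearrangement of the blocks of $\lambda$, and $\Hom_\g(M_\T(\mu),M_\T(\lambda))\neq0$.
\item[(3)] $\mu$ is a rearrangement of the blocks of $\lambda$, and {\rm(P)} holds.
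\item[(4)] $\mu$ is a rearrangement of the blocks of $\lambda$, and {\rm(M)} holds.
\end{itemize}
When they hold, the space of homomorphisms is one-dimensional.
\end{thm}
\begin{proof}
The module $M_\T(\lambda)$ is critical, so any embedding as in (1) is determined. By Corollary \ref{perm}, we may thus assume throughout that $\mu$ is a rearrangement. Then $M_\T(\mu)$ is critical too. Lemma \ref{crit} gives the equivalence of (1) and (2), as well as the last statement. Lemma \ref{P} shows that (1) implies (3), and Proposition \ref{necMsep} shows that (3) implies (4). Since (S) is automatic, (4) implies (1) by Theorem \ref{exist}.
\end{proof}

Intervals are pairwise weakly separated, and those of a given size are totally ordered. So for scalar modules, (M) is the tableau criterion for the Bruhat order, applied to each size separately. This is the case treated in \cite{M3}.

\medskip\noindent
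{\it Remark.}\quad The theorems extend to non-integral parameters by treating each coset of $\Z$ separately. Soergel's equivalence \cite{S1}, used as in \cite[2.2]{M2}, replaces $M_\T(\lambda)$ by an outer tensor product with one factor for each coset. Suppose that a determined homomorphism exists. The space of homomorphisms is one-dimensional, by Theorem \ref{general} or Lemma \ref{crit} for the product algebra. So the homomorphism is a tensor product of injective ones, and comparing ranks shows that each is determined.

\subsection{Homomorphisms which do not factor}

\begin{thm}\label{prime}
Let $q\geqslant2$, $N=q(q+1)$, and $(n_1,\dots,n_{2q})=(1,\dots,q,1,\dots,q)$. There are $\lambda,\mu\in W\rho$ which differ in all $2q$ blocks, and a determined homomorphism $M_\T(\mu)\to M_\T(\lambda)$ which factors through no $M_\T(\kappa)$ with $\kappa\neq\lambda,\mu$.
\end{thm}
\begin{proof}
Partition $[N/2]$ into sets $B_1,\dots,B_q$ with $|B_i|=i$, so that $B_i$ contains the smallest and the largest element of $B_1\cup\dots\cup B_i$. Then $B_i$ and $B_{i+1}$ are not weakly separated. Put $A_i=B_i+N/2$ and
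\[ \lambda=(A_1|\cdots|A_q|B_1|\cdots|B_q),\qquad \mu=(B_1|\cdots|B_q|A_1|\cdots|A_q). \]
Every $A_i$ lies entirely above every $B_j$. So (S) and (M) hold, and there is a determined homomorphism.

Suppose that it factors through $M_\T(\kappa)$. By Theorem \ref{general}(3), both factors are determined. So $(\lambda,\kappa)$ satisfies (S), and $\kappa$ arises from $\lambda$ by exchanging $A_i$ with $B_i$ for $i$ in some set $D\subseteq[q]$. If $i\in D$ and $i+1\notin D$, this reverses the order of $A_i$ and $A_{i+1}$. If $i\notin D$ and $i+1\in D$, it reverses the order of $B_i$ and $B_{i+1}$. Both contradict (S). Hence $D=\emptyset$ or $D=[q]$.
\end{proof}

The first case is $M_\T(2|31|5|64)\subseteq M_\T(5|64|2|31)$ for $\gl(6,\C)$. It is an operator between bundles of rank four.

\subsection{Two examples in $\gl(8,\C)$}

Let $\lv=\gl(2,\C)^{\oplus4}$. This parabolic subalgebra is strictly normal in the sense of \cite{M2}, so the Bruhat order governs its regular scalar homomorphisms. In both examples the blocks are pairwise weakly separated.

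First let $\lambda=(87|52|43|61)$ and $\mu=(61|43|52|87)$. The tableau criterion shows that $M(\mu)\subseteq M(\lambda)$. But (M) fails for $j=2$, since neither $61$ nor $43$ is $\leqslant52$. Hence $\Hom_\g(M_\T(\mu),M_\T(\lambda))=0$. So the Bruhat order does not suffice for vector bundles.

Next let $\lambda=(54|61|32|51)$ and $\mu=(51|32|61|54)$. Condition (M) holds: we use $54\geqslant51$ for $j=1,3$, and we use $54\geqslant32$ and $61\geqslant51$ for $j=2$. Hence $M_\T(\mu)\subseteq M_\T(\lambda)$. By (M) for $j=1,3$, an intermediate parameter could only be $(54|32|61|51)$ or $(51|61|32|54)$. Either would require $61\geqslant32$, which is false. So this embedding is not a composition of exchanges of two blocks, although both modules are critical.

\end{document}
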